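\documentclass[leqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\rc}{rc}
\newcommand{\cN}{\mathcal N}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp product set growth in Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G/G^n$ be a periodic quotient, of large odd exponent $n$, of a torsion-free hyperbolic group. We compute the size of the product of any two finite subsets, up to a bounded factor, from the cosets of a single cyclic subgroup. In particular $|AB|\geq |A||B|/(n+C)$, where $C$ depends only on $G$. We deduce the optimal lower bound for $|V^r|$ in terms of $|V|$, $r$ and $n$. This sharpens a theorem of Coulon and Steenbock.
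\end{abstract}

\maketitle

\section{Introduction}

For subsets $A$, $B$ and $V$ of a group, write $AB=\{ab\mid a\in A,\ b\in B\}$, and let $V^r$ be the product of $r$ copies of $V$. We ask how small these sets can be. After work of Chang \cite{Cha} and Razborov \cite{Raz}, Safin \cite{Saf} showed that a finite subset $V$ of a free group which lies in no cyclic subgroup satisfies
\begin{equation}\label{eq:safin}
|V^r|\geq (c|V|)^{[(r+1)/2]}.
\end{equation}
Related estimates hold in free products and limit groups \cite{But}, in groups acting on hyperbolic spaces \cite{DS}, and in mapping class groups \cite{Ker}. For two subsets of a hyperbolic group, Saks and Yehuda \cite{SY} prove that $|A||B|/|AB|$ is at most linear in the radius of a ball containing $A$ and $B$. The rapid decay property gives a polynomial bound \cite{Sap}.

In all these groups, long geometric progressions make the ratio $|A||B|/|AB|$ unbounded. In a group of exponent $n$, a progression has at most $n$ terms. We prove that in Burnside groups of large odd exponent the ratio is bounded, and that it can only be large because of a cyclic subgroup.

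\subsection{Burnside groups of odd exponent}
Throughout, $G$ is a non-cyclic torsion-free hyperbolic group and $G^n$ is the subgroup generated by its $n$-th powers. For large odd $n$ the quotient $G/G^n$ is infinite \cite{Adi,Ols,DG}. When $G$ is free of rank $k$, it is the free Burnside group $B_k(n)$.

Coulon and Steenbock \cite[Theorem~1.2]{CS} proved that \eqref{eq:safin} holds in $G/G^n$, with $c$ independent of $n$. To our knowledge this is the best estimate in the literature for these groups. They also showed that the exponent $[(r+1)/2]$ cannot be raised in a bound that ignores $n$. Their examples are much smaller than $n$, however, and say nothing about large subsets of a fixed group.

We find the correct bound for sets of every size. For integers $v\geq 2$ and $r\geq 1$, put
\[
\Phi_n(v,r)=
\begin{cases}
v^{(r+1)/2} & \text{if $v\leq n^2$ and $r$ is odd,}\\
v^{r/2}\sqrt{\max\{1,v-n\}} & \text{if $v\leq n^2$ and $r$ is even,}\\
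v^r/n^{r-1} & \text{if $v>n^2$.}
\end{cases}
\]

\begin{thm}\label{T:growth}
There are $n_0$ and $c>0$, depending only on $G$, such that the following holds for every odd $n\geq n_0$.
\begin{enumerate}
\item If a finite set $V\subset G/G^n$ lies in no cyclic subgroup, then $|V^r|\geq c^r\,\Phi_n(|V|,r)$ for all $r\geq 1$.
\item For every $v\geq 2$ there is such a set with $|V|=v$ and $|V^r|\leq 32^r\,\Phi_n(v,r)$ for all $r\geq 1$.
\end{enumerate}
\end{thm}

Since $\Phi_n(v,r)\geq v^{[(r+1)/2]}$, this contains the theorem of Coulon and Steenbock. For fixed $n$, the exponent of $|V|$ rises from $[(r+1)/2]$ to $r$, the largest possible value.

\subsection{Products of two sets}
Theorem~\ref{T:growth} follows from a statement about arbitrary pairs of sets. Given a subgroup $E$, let $A\times_E B$ be the quotient of $A\times B$ by the equivalence relation $(a,b)\sim(ae,e^{-1}b)$, $e\in E$. Thus
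\begin{equation}\label{eq:blocks}
|A\times_E B|=\sum_{A',B'}|A'B'|,
\end{equation}
where $A'$ runs over the non-empty sets $A\cap xE$ and $B'$ over the non-empty sets $B\cap Ey$. If $E$ is cyclic of order $n$, each term is the size of a sumset in $\mathbb Z/n\mathbb Z$.

\begin{thm}\label{T:main}
There are $n_0$ and $C>0$, depending only on $G$, such that the following holds for every odd $n\geq n_0$. For all non-empty finite sets $A,B\subset G/G^n$, there is a cyclic subgroup $E$ of order $n$ with
\[
|AB|\leq |A\times_E B|\leq \left(1+C\,\frac{|AB|}{|A||B|}\right)|AB|.
\]
\end{thm}

So $|AB|$ is always within a factor $1+C$ of $|A\times_E B|$. The factor tends to $1$ as $|A||B|/|AB|$ tends to infinity. The next two corollaries keep the notation of the theorem.

\begin{cor}\label{C:product}
All finite sets $A,B,V\subset G/G^n$ satisfy
\[
|AB|\geq \frac{|A||B|}{n+C}\qquad\text{and}\qquad |V^r|\geq \frac{|V|^r}{(n+C)^{r-1}}\quad(r\geq 1).
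\]
\end{cor}

The denominator $n+C$ cannot be replaced by $n$ (Example~\ref{E:constant}). The corollary also shows that the entropy $\lim\frac1r\ln|V^r|$ of any non-empty finite set lies between $\ln|V|-\ln(n+C)$ and $\ln|V|$.

Button \cite[Proposition~4.1]{But} considered groups in which $|V^3|\geq c|V|^{2+\epsilon}$ for all finite sets $V$ contained in no virtually nilpotent subgroup. Whether such a group can fail to be virtually nilpotent is left open in \cite[Section~1.1]{CS}. By Corollary~\ref{C:product}, $G/G^n$ is an example, with $\epsilon=1$.

\begin{cor}\label{C:cosets}
Let $A,B,V\subset G/G^n$ be finite and non-empty.
\begin{enumerate}
\item If $|AB|\leq K|A|$, then $B$ is covered by at most $\min\{(1+C)K,\ K+CK^2/|B|\}$ right cosets of one cyclic subgroup.
\item If $|V^2|\leq K|V|$, then all but at most $(1+C)^2K^2$ elements of $V$ lie in one cyclic subgroup.
\end{enumerate}
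\end{cor}

\subsection{Strategy}
As in \cite{CS}, we use the construction of Delzant and Gromov \cite{DG,Cou14}. It presents $G/G^n$ as a limit of groups $G_j$ acting on hyperbolic spaces $X_j$, each of which sees the quotient at one scale. Coulon and Steenbock select one index $j$, by minimality, and find a free sub-semigroup there. We have to control all coincidences $ab=a'b'$, and these may occur at arbitrarily many scales. We therefore cannot afford to lose a constant factor at each scale.

The proof combines two statements. First, suppose that $A$ is covered by $t$ small balls at scale $j$. Then deleting $O(t|B|)$ pairs from $A\times B$ destroys the coincidences at \emph{all} larger scales (Proposition~\ref{P:removal}). Second, suppose that the coincidences among half of the pairs have bounded length at scale $j$. Then, after moving the base point, the coincidences among a definite proportion of the pairs are very short (Proposition~\ref{P:centre}). The first statement lets us recover the factor lost in the second. We can then pass to scale $j-1$ with the same constants, unless the new base point is near the apex of a cone. In that case the stabiliser of the apex gives the subgroup $E$.

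Both statements rest on Proposition~\ref{P:roots}, which says that a finite subset of $G/G^n$ looks, at each scale, like a subset of a rooted tree. Its proof borrows two ideas. One is that power-free paths cannot close up, so a finite configuration has a point of low valence. Cascioli, Shepherd and Tent \cite{CST} use this for the cosets of a generator of $B_k(n)$. The other is the greedy ordering that bounds the weak colouring numbers of a graph by its admissibility \cite{KY,Dvo}.

\subsection{Burnside groups of even exponent}
It is asked in \cite[Section~1.4]{CS} whether \eqref{eq:safin} persists for even exponents. A known result shows that it can fail, even for sets generating an infinite subgroup. Let $k\geq 2$ and let $n\geq 2^{48}$ be divisible by $2^9$. Ivanov and Ol'shanski\u\i\ \cite{IO} proved that the centraliser of any finite $2$-subgroup $F$ of $B_k(n)$ contains a free Burnside group of exponent $n$ and infinite rank. In particular it contains an involution outside $F$, so there are arbitrarily large such $F$. It also contains elements $x,y$ generating an infinite group. The set $V=F\cup\{x,y\}$ satisfies $|V^r|\leq 3^r|V|$. Thus the parity assumption cannot be dropped from our theorems. We prove no lower bound for even exponents.

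\section{Hyperbolic geometry}

Let $X$ be a geodesic space. We write $|x-y|$ for the distance, $[x,y]$ for a geodesic, $Y^{+\alpha}$ for the closed $\alpha$-neighbourhood of $Y$, and $(x,y)_t=\frac12(|x-t|+|y-t|-|x-y|)$. Assume that $X$ is $\delta$-hyperbolic, that is,
\begin{equation}\label{eq:four}
(x,z)_t\geq\min\{(x,y)_t,(y,z)_t\}-\delta\qquad\text{for all }x,y,z,t\in X.
\end{equation}
We use the following standard consequences, see \cite{CDP}. If $s\in[x,y]$ and $t\in[x,z]$ satisfy $|x-s|=|x-t|\leq(y,z)_x$, then $|s-t|\leq4\delta$. Hence geodesic triangles are $4\delta$-slim and geodesic quadrilaterals are $8\delta$-slim. Each side of a triangle has a point that is $4\delta$-close to both other sides, and $d(z,[x,y])\leq(x,y)_z+4\delta$. Finally, for $s\in[x,y]$ and $z\in X$,
\begin{equation}\label{eq:convex}
|z-s|\leq\max\{|z-x|-|x-s|,\ |z-y|-|y-s|\}+2\delta.
\end{equation}

The next lemma is a special case of \cite[Lemma~1]{AL}, in the form given in \cite[Lemma~2.3]{CS}.

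\begin{lem}\label{L:chain}
Let $x_a,\dots,x_b$ be points with $|x_i-x_{i+1}|\geq700\delta$ and $(x_{i-1},x_{i+1})_{x_i}\leq16\delta$ whenever these are defined. Then $|x_a-x_b|\geq(b-a)\delta$, and each $x_i$ is $22\delta$-close to every geodesic $[x_a,x_b]$. \qed
\end{lem}

\begin{lem}\label{L:line}
Let $\gamma$ be a geodesic line and $x,y_1,y_2,y_3\in\gamma^{+130\delta}$. If $|x-y_i|\geq700\delta$ for each $i$, then $(y_i,y_{i'})_x\geq50\delta$ for some $i\neq i'$.
\end{lem}

\begin{proof}
Project the four points to $\gamma$. The projections of two of the $y_i$ lie on the same side of the projection of $x$, at distance at least $440\delta$ from it. The Gromov product is $1$-Lipschitz in each of its three variables, so it changes by at most $390\delta$ when we return to the original points.
\end{proof}

\section{The approximating sequence}

Suppose that a group acts properly and co-compactly on a proper geodesic hyperbolic space, and that its elementary subgroups are cyclic. For each maximal infinite cyclic subgroup $H$, let $\tau(H)$ be the stable translation length of a generator, and fix a geodesic line $\gamma_H$ joining the two limit points of $H$. The following proposition contains all that we need from small cancellation theory.

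\begin{prop}\label{P:tower}
There are positive numbers $\delta,\kappa,\lambda,\tau,\varepsilon,N,M_0,n_0$, depending only on $G$, with $\kappa\geq5\cdot10^4\delta$, $\lambda\geq100\kappa$ and $\varepsilon<1$, such that the following holds for every odd $n\geq n_0$. The group $G/G^n$ is infinite and is the direct limit of a sequence of epimorphisms $G=G_0\to G_1\to\cdots$. Each $G_j$ acts properly and co-compactly by isometries on a proper geodesic $\delta$-hyperbolic space $X_j$. There are equivariant $\varepsilon$-Lipschitz maps $X_j\to X_{j+1}$, written $x\mapsto\bar x$. Moreover:
\begin{enumerate}
\item[(A1)] Elementary subgroups of $G_j$ are cyclic, and $\tau(H)\geq\tau$ for every maximal infinite cyclic subgroup $H$.
\item[(A2)] If $x,y\in X_j$ and $|x-y|\geq3\kappa/2$, then at most $N$ elements of $G_j$ move both $x$ and $y$ by at most $4000\delta$.
\item[(A3)] If $H\neq H'$, then
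$\diam\big(\gamma_H^{+130\delta}\cap\gamma_{H'}^{+130\delta}\big)\leq4\max\{\tau(H),\tau(H')\}+2\kappa$.
\item[(A4)] Let $k\neq1$ lie in the kernel $K_j$ of $G_j\to G/G^n$, and let $x\in X_j$. For some $H$, some geodesic $[x,kx]$ contains two points of $\gamma_H^{+100\delta}$ at distance at least $n\tau(H)/3$. In particular $K_j$ acts freely.
\item[(A5)] Let $x\in X_j$. Every element of $G_{j+1}$ that moves $\bar x$ by at most $100\kappa$ has a pre-image in $G_j$ that moves $x$ by at most $\lambda$.
\item[(A6)] Let $j\geq1$ and $q\in X_j$. Either $q$ is $25\kappa$-close to the image of $X_{j-1}$, or there is $o\in X_j$ whose stabiliser is cyclic of order $n$ and contains every element that moves $q$ or $o$ by at most $50\kappa$.
\item[(A7)] At most $M_0$ elements of $G_0$ move any given point of $X_0$ by at most $50\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
We take the sequence built in \cite[Proposition~10.1 and Section~10.2]{CS}, following \cite{Cou14}. In the notation used there, $\delta=\delta_1$, $\kappa=A_0$, $\varepsilon=\varepsilon_{n_1}$ and $\tau=\sqrt{\rho_0L_0\delta_1/4n_1}$. These numbers are chosen before $n$. Property (A1) is part of the induction hypothesis. The space $X_0$ is a rescaled Cayley graph, which gives (A7). The space $X_{j+1}$ is the quotient, by the kernel of $G_j\to G_{j+1}$, of a space $\dot X_j$ obtained by attaching cones of radius $\rho\geq500\kappa$ to $\varepsilon X_j$.

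The actions are uniformly acylindrical. Precisely, there is $N_0$, depending only on $G$, such that at most $(d/5\delta+3)N_0$ elements move by at most $d$ two given points at distance at least $\kappa+4d+100\delta$ \cite[Sections~2.5 and~10.2]{CS}. Taking $d=4000\delta$ gives (A2).

If two elements generate a non-elementary subgroup, the points that both move by less than $d$ form a set of diameter at most $4d+\kappa+209\delta$. This is \cite[Proposition~2.13]{CS}, where $\nu=1$ and $A(G_j,X_j)\leq\kappa$. A generator of $H$ moves each point of the invariant cylinder $C_H\supset\gamma_H$ by at most $\tau(H)+128\delta$ \cite[Lemma~2.15]{CS}. Taking $d=\max\{\tau(H),\tau(H')\}+400\delta$ gives (A3).

For (A4) we apply \cite[Theorem~10.4]{CS}, a uniform version of a criterion from \cite{Cou18}, to the elements $k$ and $1$ and the base point $x$. It provides $\xi$, depending only on $G$, such that for large $n$
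\[
\diam\big([x,kx]^{+5\delta}\cap C_H^{+5\delta}\big)>(n/2-\xi)\tau(H)
\]
for some $H$ and some geodesic $[x,kx]$. Stability of quasi-geodesics gives $C_H\subset\gamma_H^{+50\delta}$. So (A4) holds once $(n/6-\xi)\tau\geq10\delta$.

An element as in (A5) has a pre-image $g$ with $|gx-x|_{\dot X_j}\leq101\kappa<2\rho$. Two points of $X_j$ at distance $d<2\rho$ in $\dot X_j$ are at distance at most $\pi\sinh(d/2)$ in $\varepsilon X_j$ \cite[Proposition~9.1 and Lemma~9.3]{CS}. So we may take $\lambda=\varepsilon^{-1}\pi\sinh(51\kappa)$.

Finally, if $q$ is not $25\kappa$-close to the image of $X_{j-1}$, then $|q-o|<\rho-25\kappa$ for some apex $o$. The stabiliser of $o$ is $\langle h\rangle/\langle h^n\rangle$ for some $h\in G_{j-1}$ of infinite order. Any element outside it moves each point $x$ by at least $2(\rho-|x-o|)$. See \cite[Theorem~9.4(3) and Lemma~9.6]{CS}. This gives (A6).
\end{proof}

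From now on $n\geq n_0$ is odd, $\Gamma=G/G^n$, and $\Lambda=2\lambda$. We write $\pi$ for each of the projections $G_j\to\Gamma$. By (A4), $\pi$ is injective on point stabilisers. The next lemma is well known, and we include a proof for convenience.

\begin{lem}\label{L:malnormal}
The group $\Gamma$ has cyclic subgroups of order $n$. Two distinct such subgroups intersect trivially. If $E$ is one of them and $h\notin E$, then $E\cap hEh^{-1}=\{1\}$.
\end{lem}

\begin{proof}
As $\Gamma\neq G$, some $X_j$ has an apex, and its stabiliser embeds in $\Gamma$. Now let $x\in\Gamma\setminus\{1\}$ and take finitely many elements normalising $\langle x\rangle$. For large $j$, the element $x$ lifts to a torsion element $\tilde x\in G_j$, and the chosen elements lift to the normaliser of $\langle\tilde x\rangle$. This normaliser has no element of infinite order, since such an element would generate with $\tilde x$ a non-cyclic elementary subgroup. Being a torsion subgroup of a hyperbolic group, it is finite, hence cyclic. So the normaliser of $\langle x\rangle$ is locally cyclic. As $\Gamma$ has exponent $n$, it is cyclic of order at most $n$. Any cyclic subgroup of order $n$ containing $x$ therefore equals this normaliser, and both claims follow.
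\end{proof}

\section{Forks and roots}

In this section $j$ is fixed, $X=X_j$ and $K=K_j$. A subset of $X$ is \emph{$K$-finite} if it is a union of finitely many $K$-orbits.

\subsection{Aperiodic paths}

\begin{df}
Let $Q\subset X$. A point $q\in Q$ is a \emph{fork} of $Q$ if there are $q_1,\dots,q_4\in Q$, called its \emph{prongs}, with $700\delta\leq|q-q_i|\leq3\Lambda$ for all $i$ and $(q_i,q_{i'})_q\leq15\delta$ for all $i\neq i'$.
\end{df}

Fix an integer $m$ with $m\delta>8\tau+2\kappa$. We increase $n_0$, for the last time, so that $n_0\tau\geq12(m+4)\Lambda$.

\begin{prop}\label{P:fork}
Every non-empty $K$-finite set $Q\subset X$ has a point which is not a fork of $Q$.
\end{prop}

\begin{proof}
Suppose that every point of $Q$ is a fork. For a maximal infinite cyclic subgroup $H$ of $G_j$, put $T_H=\gamma_H^{+130\delta}$. The \emph{level} of $H$ is the integer $e\geq0$ with $2^e\tau\leq\tau(H)<2^{e+1}\tau$.

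We build a sequence $x_0,x_1,\dots$ in $Q$ such that $x_{i+1}$ is a prong of $x_i$ and $(x_{i-1},x_{i+1})_{x_i}\leq16\delta$. Choose $x_0$ and one of its prongs $x_1$ arbitrarily. Assume that $x_0,\dots,x_i$ are built, and let $2^e$ be the largest power of $2$ dividing $i$. If $i\geq2^em$, Lemma~\ref{L:chain} gives
\[
|x_{i-2^em}-x_i|\geq2^em\delta>2^{e+3}\tau+2\kappa.
\]
By (A3), there is then at most one $H$ of level $e$ such that $T_H$ contains both points. If it exists, call it \emph{forbidden at time $i$}. By \eqref{eq:four}, at most one of the four prongs $y$ of $x_i$ has $(x_{i-1},y)_{x_i}>16\delta$. By Lemma~\ref{L:line}, at most two of them lie in $T_H$ for the forbidden $H$. Let $x_{i+1}$ be a remaining prong.

If $H$ has level $e$, then $T_H$ contains at most $2^e(m+2)$ consecutive terms of the sequence. Indeed, suppose that it contains $x_a,\dots,x_{a+2^e(m+2)}$. There is an odd multiple $i$ of $2^e$ with $a+2^em\leq i<a+2^e(m+2)$. Then $H$ is forbidden at time $i$, so $x_{i+1}\notin T_H$, which is absurd.

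Since $Q$ is $K$-finite, $x_b=kx_a$ for some $a<b$ and $k\in K$. Lemma~\ref{L:chain} shows that $k\neq1$. By (A4) and the slimness of quadrilaterals, there are a subgroup $H$, say of level $e$, and a geodesic $[x_a,x_b]$ having a subsegment $\sigma\subset\gamma_H^{+108\delta}$ of length at least
\[
n\tau(H)/3\geq4\Lambda\cdot2^e(m+4).
\]
Project $x_a,\dots,x_b$ to this geodesic. Each point moves by at most $22\delta$, so the projections go from $x_a$ to $x_b$ by steps of length at most $4\Lambda$. Hence at least $2^e(m+4)-1$ consecutive projections lie on $\sigma$. The corresponding points $x_i$ lie in $T_H$. This contradicts the previous paragraph.
\end{proof}

\subsection{Roots}
We now attach to each element $a$ of a finite set a point $u_a$, its root, and a set $\Sigma_a$ of bounded cardinality. The latter records the paths from $a$ to the roots of its neighbours, as seen from $a$.

\begin{prop}\label{P:roots}
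There is an integer $M\geq2\Lambda/\delta+1$, depending only on $G$, with the following property. Let $p\in X$ and let $F\subset\Gamma$ be finite. One can assign to each $a\in F$ a point $u_a\in X$ with $|u_a-p|\leq\Lambda$, and a set $\Sigma_a\subset X$ of at most $M$ points, so that the following holds. If $a$ and $a'=a\pi(g)$ belong to $F$ and $|gp-p|\leq\Lambda$, then every geodesic $[p,gu_{a'}]$ lies in $\Sigma_a^{+800\delta}$.
\end{prop}

\begin{proof}
The set $S=\pi^{-1}(F)p$ is $K$-finite. As $X$ is proper, there is a $K$-finite set $P\supset S$ with $S^{+2\Lambda}\subset P^{+\delta}$. Using Proposition~\ref{P:fork}, remove the $K$-orbits of $P$ one at a time, each time taking an orbit whose points are not forks of the current set. Number the orbits $P_1,P_2,\dots$ in the reverse order of removal, and say that the points of $P_i$ have \emph{rank} $i$. Then no $y\in P$ is a fork of the set of points of rank at most that of $y$.

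For $x\in S$, let $u(x)$ be a point of minimal rank in $\{y\in P\mid|x-y|\leq\Lambda\}$. Since $K$ acts freely, we can choose the map $u$ to be $K$-equivariant.

Fix $x\in S$ and consider the finite set
\[
U=\{u(x')\mid x'\in S,\ |x-x'|\leq\Lambda\}.
\]
It lies within $2\Lambda$ of $x$. For each integer $t\geq0$, let $U_t$ consist of the points of $U$ at distance at least $(10t+710)\delta$ from $x$. Let $W_t$ be a maximal subset of $U_t$ whose distinct points satisfy $(w,w')_x<10t\delta$. For $w\in W_t$, let $s_t(w)$ be the point at distance $10t\delta$ from $x$ on some geodesic $[x,w]$. By maximality, for every $z\in U_t$ we can choose $w\in W_t$ with $(z,w)_x\geq10t\delta$. We call it the \emph{parent} of $z$ in $W_t$. The point at distance $10t\delta$ from $x$ on any geodesic $[x,z]$ is $4\delta$-close to $s_t(w)$.

We claim that $|W_{t+1}|\leq3|W_t|$. Otherwise four points $z_1,\dots,z_4\in W_{t+1}$ have the same parent $w\in W_t$. Write $z_i=u(x_i)$ with $|x-x_i|\leq\Lambda$. If $t=0$, let $y=x$. If $t\geq1$, let $y\in P$ be $\delta$-close to $s_t(w)$. In both cases $y$ is $5\delta$-close to the point $s_i\in[x,z_i]$ at distance $10t\delta$ from $x$. Hence $700\delta\leq|y-z_i|\leq3\Lambda$, and for $i\neq i'$,
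\[
(z_i,z_{i'})_y\leq(z_i,z_{i'})_x-10t\delta+5\delta<15\delta.
\]
Moreover $|x_i-y|\leq\Lambda$. This is clear if $t=0$. If $t\geq1$, then $s_i$ is at distance at least $10\delta$ from both $x$ and $z_i$, and these two points are $\Lambda$-close to $x_i$. So \eqref{eq:convex} gives $|x_i-y|\leq\Lambda-3\delta$. By the definition of $u(x_i)$, the rank of $z_i$ is therefore at most that of $y$. Thus $y$ is a fork of the set of points of rank at most that of $y$. This contradiction proves the claim.

We have $|W_0|\leq1$, and $W_t$ is empty for $t>\Lambda/5\delta$. So the cardinality of
\[
\Sigma(x)=\{x\}\cup\{s_t(w)\mid t\geq0,\ w\in W_t\}
\]
is bounded in terms of $\Lambda/\delta$. Let $z\in U$ and let $s$ lie on a geodesic $[x,z]$. If $z\notin U_0$, then $|s-x|<710\delta$. Otherwise, let $t$ be the largest integer with $z\in U_t$ and $10t\delta\leq|x-s|$. Then $|x-s|<(10t+720)\delta$, so $s$ is $724\delta$-close to $s_t(w)$, where $w$ is the parent of $z$ in $W_t$. In all cases $s\in\Sigma(x)^{+800\delta}$.

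Finally, for $a\in F$ choose a pre-image $\tilde a\in G_j$, and put $u_a=\tilde a^{-1}u(\tilde ap)$ and $\Sigma_a=\tilde a^{-1}\Sigma(\tilde ap)$. By equivariance, $u_a$ does not depend on the pre-image. For $a'$ and $g$ as in the statement we thus have $\tilde agu_{a'}=u(\tilde agp)$. The result follows from the previous paragraph, applied to $x=\tilde ap$.
\end{proof}

\begin{cor}\label{C:roots}
For $a$, $a'$ and $g$ as above, every geodesic $[p,gp]$ lies in $(\Sigma_a\cup g\Sigma_{a'})^{+804\delta}$.
\end{cor}

\begin{proof}
The proposition gives $[p,u_a]\subset\Sigma_a^{+800\delta}$ and $[p,g^{-1}u_a]\subset\Sigma_{a'}^{+800\delta}$. The triangle with vertices $p$, $gp$, $u_a$ is $4\delta$-slim.
\end{proof}

\section{Tight sets of pairs}

Each point $p\in X_j$ defines a left-invariant pseudo-metric on $\Gamma$ by
\[
d_p(a,a')=\min\{|gp-p|\mid g\in G_j,\ a'=a\pi(g)\}.
\]
For a finite set $A\subset\Gamma$, let $\cN_p(A,\ell)$ be the least number of closed $d_p$-balls of radius $\ell$ that cover $A$. The Lipschitz property and (A5) give
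\begin{equation}\label{eq:scales}
d_{\bar p}\leq\varepsilon d_p,\qquad\text{and}\qquad d_{\bar p}(a,a')\leq100\kappa\ \Longrightarrow\ d_p(a,a')\leq\lambda.
\end{equation}

It is convenient to study $AB^{-1}$ in place of $AB$. Let $A,B\subset\Gamma$ be finite and non-empty. The \emph{fibres} of a set $\Omega\subset A\times B$ are the non-empty fibres of the map $\Omega\to\Gamma$, $(a,b)\mapsto ab^{-1}$. Two pairs $(a,b)$ and $(a',b')$ lie in the same fibre exactly when $a^{-1}a'=b^{-1}b'$. In that case $d_p(a,a')=d_p(b,b')$, and we call this number the \emph{distance} between the pairs.

\begin{df}
A set $\Omega\subset A\times B$ is \emph{$R$-tight at $p$} if any two pairs in the same fibre of $\Omega$ are at distance at most $R$.
\end{df}

This notion is symmetric in $A$ and $B$.

\begin{prop}\label{P:removal}
There is $C_1\geq1$, depending only on $G$, such that for all $j\geq0$, $p\in X_j$ and $\ell\in[\kappa,20\kappa]$, there is a set $\Omega\subset A\times B$ which is $(2\ell+9\kappa)$-tight at $p$ and satisfies
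\[
|\Omega|\geq\big(|A|-C_1\,\cN_p(A,\ell)\big)\,|B|.
\]
\end{prop}

We first treat a single scale.

\begin{lem}\label{L:onescale}
Let $p\in X_j$ and $\ell\in[\kappa,20\kappa]$. Suppose that the $d_p$-balls of radius $\ell$ centred on a finite set $Z\subset\Gamma$ cover $A$. Let $Z'$ be the set of elements of $Z$ that are $(\lambda+2\ell)$-close to another element of $Z$. One can mark at most $NM^4|Z'||B|$ pairs of $A\times B$ so that, whenever two pairs in the same fibre have distance in $(2\ell+9\kappa,\lambda]$, one of them is marked.
\end{lem}

\begin{proof}
Apply Proposition~\ref{P:roots} to $F=Z\cup B$. Mark $(a,b)$ if there are $z\in Z'$ and $h\in G_j$ such that $a\pi(h)=z$ and
\[
\Sigma_b^{+1000\delta}\cap h\Sigma_z^{+1000\delta}
\]
contains two points at distance at least $2\kappa$. In that case there are $s,t\in\Sigma_b$ and $s',t'\in\Sigma_z$ with
\[
|s-t|\geq3\kappa/2,\qquad|hs'-s|\leq2000\delta,\qquad|ht'-t|\leq2000\delta.
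\]
If $h$ and $h_0$ both satisfy these inequalities, then $hh_0^{-1}$ moves $s$ and $t$ by at most $4000\delta$. By (A2), each choice of $b,z,s,t,s',t'$ leaves at most $N$ possibilities for $h$, hence for $a$. This gives the bound on the number of marked pairs.

Now consider two pairs $(a,b)$ and $(a',b')=(a\pi(g),b\pi(g))$ with
\[
2\ell+9\kappa<d_p(a,a')=|gp-p|\leq\lambda.
\]
Choose $z,z'\in Z$ and $h,h'\in G_j$ with $z=a\pi(h)$, $z'=a\pi(h')$, $|hp-p|\leq\ell$ and $|h'p-gp|\leq\ell$. We have $z\neq z'$, because $d_p(a,a')>2\ell$. Also $|hp-h'p|\leq\lambda+2\ell\leq\Lambda$, so $z,z'\in Z'$. Corollary~\ref{C:roots} gives
\[
[hp,h'p]\subset(h\Sigma_z\cup h'\Sigma_{z'})^{+804\delta}\qquad\text{and}\qquad[p,gp]\subset(\Sigma_b\cup g\Sigma_{b'})^{+804\delta}.
\]
Take five points on $[p,gp]$, spaced $2\kappa$ apart, each at distance at least $\ell+\kappa/2$ from both ends. By the slimness of quadrilaterals they are $8\delta$-close to $[hp,h'p]$. So each of them is $1000\delta$-close to one of $h\Sigma_z$, $h'\Sigma_{z'}$, and to one of $\Sigma_b$, $g\Sigma_{b'}$. There are four combinations, and two of the five points share one. If it involves $\Sigma_b$, then $(a,b)$ is marked. If it involves $g\Sigma_{b'}$, translating by $g^{-1}$ shows that $(a',b')$ is marked.
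\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:removal}]
For $i\geq j$, let $p_i$ be the image of $p$ in $X_i$, and put $t_i=\cN_{p_i}(A,\ell)$. This sequence is non-increasing. Let $Z_i$ be the set of centres of an optimal cover, and define $Z_i'$ as in Lemma~\ref{L:onescale}. Remove from $A\times B$ every pair that the lemma marks at one of the points $p_i$, and call the remaining set $\Omega$.

Suppose that two pairs of $\Omega$ in the same fibre have $d_p(a,a')>2\ell+9\kappa$. By \eqref{eq:scales} there is a largest $i$ with $d_{p_i}(a,a')>2\ell+9\kappa$, and it satisfies $d_{p_i}(a,a')\leq\lambda$. Then one of the two pairs has been removed, a contradiction. So $\Omega$ is $(2\ell+9\kappa)$-tight.

It remains to count the removed pairs. Fix an integer $e\geq1$ with $\varepsilon^e(\lambda+60\kappa)\leq\kappa$. Join two elements of $Z_i'$ if they are $(\lambda+2\ell)$-close for $d_{p_i}$. This graph has no isolated vertex. Colour a spanning forest properly with two colours, and delete the larger colour class from $Z_i$. Every deleted element has a neighbour that is kept. Hence the $d_{p_i}$-balls of radius $\lambda+3\ell$ about the kept elements of $Z_i$ cover $A$. By \eqref{eq:scales}, so do the $d_{p_{i+e}}$-balls of radius $\ell$. Thus $t_{i+e}\leq t_i-|Z_i'|/2$, and
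\[
\sum_{i\geq j}|Z_i'|\leq2\sum_{i\geq j}(t_i-t_{i+e})\leq2e\,t_j.
\]
We can take $C_1=2eNM^4$, with $N\geq1$.
\end{proof}

\section{Moving the base point}

Let $A,B\subset\Gamma$ be finite and non-empty. We put
\[
\theta=\frac1{4M^6}\qquad\text{and}\qquad D=\frac{|A||B|}{|AB^{-1}|}.
\]

\begin{prop}\label{P:centre}
Suppose that $\Omega\subset A\times B$ is $\lambda$-tight at $p\in X_j$ and $|\Omega|\geq|A||B|/2$. Then some subset of $\Omega$ with at least $\theta|A||B|$ elements is $\kappa$-tight at some point $q\in X_j$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{P:roots} to $F=A\cup B$, and number the points of each set $\Sigma_a$, $a\in F$, by integers from $1$ to $M$. In each fibre of $\Omega$, choose a pair $(a_0,b_0)$ and a geodesic $[u_{a_0},u_{b_0}]$. Its length is at most $2\Lambda$, so it has a $\delta$-dense subset of at most $M$ points, which we also number.

Write each pair $w=(a,b)$ of this fibre as $(a_0\pi(g_w),b_0\pi(g_w))$ with $|g_wp-p|\leq\lambda$. One of the numbered points of $[u_{a_0},u_{b_0}]$, say $c_w$, is $5\delta$-close to both $[g_wp,u_{a_0}]$ and $[g_wp,u_{b_0}]$. Proposition~\ref{P:roots}, applied with $g=g_w^{-1}$, shows that $g_w^{-1}c_w$ is $1000\delta$-close to a point of $\Sigma_a$ and to a point of $\Sigma_b$. Choose two such points. The \emph{type} of $w$ is the triple formed by their numbers and the number of $c_w$.

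Some type is shared by a set $\Omega_1\subset\Omega$ of at least $|\Omega|/M^3$ pairs. Then $c_w$ is constant on each fibre of $\Omega_1$. Moreover there are maps $s\colon A\to X_j$ and $s'\colon B\to X_j$ such that
\[
|g_w^{-1}c_w-s(a)|\leq1000\delta\quad\text{and}\quad|g_w^{-1}c_w-s'(b)|\leq1000\delta\qquad\text{for all }w=(a,b)\in\Omega_1.
\]
By the Cauchy--Schwarz inequality, at least $|\Omega_1|^2/|A|$ triples $(a,b,b_1)$ have both $(a,b)$ and $(a,b_1)$ in $\Omega_1$. So for some $b_1\in B$, the set
\[
\Omega_2=\{(a,b)\in\Omega_1\mid(a,b_1)\in\Omega_1\}
\]
has at least $|\Omega_1|^2/(|A||B|)\geq\theta|A||B|$ elements. Let $q=s'(b_1)$. For $w=(a,b)\in\Omega_2$ we have $|s(a)-q|\leq2000\delta$, hence $|c_w-g_wq|\leq3000\delta$. If $w'=(a',b')$ lies in the same fibre of $\Omega_2$, then $c_w=c_{w'}$, and so
\[
d_q(a,a')\leq|g_wq-g_{w'}q|\leq6000\delta\leq\kappa.\qedhere
\]
\end{proof}

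The next statement recovers the factor that we have just lost.

\begin{prop}\label{P:upgrade}
Assume that $D\geq8C_1/\theta^2$. Suppose that $\Omega\subset A\times B$ is $\kappa$-tight at $q\in X_j$ and $|\Omega|\geq\theta|A||B|$. Then
\begin{equation}\label{eq:cover}
\cN_q(A,13\kappa)\leq\frac{4|A|}{\theta D}\qquad\text{and}\qquad\cN_q(B,13\kappa)\leq\frac{4|B|}{\theta D}.
\end{equation}
Moreover, some subset of $A\times B$ with at least $|A||B|/2$ elements is $35\kappa$-tight at $q$.
\end{prop}

\begin{proof}
All balls and distances refer to $d_q$. Let $A_1$ be the set of $a\in A$ whose $\kappa$-ball contains at least $\theta D/2$ elements of $A$. There are at most $|A||B|/D$ fibres. So the fibres of $\Omega$ with fewer than $\theta D/2$ elements contain at most $\theta|A||B|/2$ pairs in total. By tightness, all other pairs of $\Omega$ lie in $A_1\times B$. Hence $|A_1|\geq\theta|A|/2$.

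Take a maximal subset of $A_1$ with pairwise distances greater than $2\kappa$. The $\kappa$-balls about its points are disjoint, and the $2\kappa$-balls cover $A_1$. Therefore
\[
C_1\,\cN_q(A_1,2\kappa)\leq\frac{2C_1|A|}{\theta D}\leq\frac{\theta|A|}4\leq\frac{|A_1|}2.
\]
Let $B_1$ be a maximal subset of $B$ with pairwise distances greater than $13\kappa$. Proposition~\ref{P:removal}, with $\ell=2\kappa$, gives a $13\kappa$-tight subset of $A_1\times B_1$ with at least $|A_1||B_1|/2$ elements. By the choice of $B_1$, its fibres are singletons. Thus $|A_1||B_1|/2\leq|A||B|/D$, and
\[
\cN_q(B,13\kappa)\leq|B_1|\leq\frac{4|B|}{\theta D}.
\]
The estimate for $A$ follows by symmetry. It implies $C_1\cN_q(A,13\kappa)\leq|A|/2$. The last assertion is now Proposition~\ref{P:removal} with $\ell=13\kappa$.
\end{proof}

\section{Product set growth in Burnside groups of odd exponent}

We write $\lc_E(A)$ for the number of left cosets $xE$ that meet $A$, and $\rc_E(A)$ for the number of right cosets $Ex$ that meet $A$.

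\subsection{Products of two sets}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first inequality holds for every $E$. We prove the second for the sets $A$ and $B^{-1}$. With $D$ as in the previous section, it reads
\begin{equation}\label{eq:goal}
|A\times_EB^{-1}|-|AB^{-1}|\leq C\,\frac{|A||B|}{D^2}.
\end{equation}
Let $D_0=\max\{8C_1/\theta^2,\ 5M_0/\theta\}$ and $C=\max\{D_0^2,\ 16C_1/\theta^2\}$. If $D\leq D_0$, then \eqref{eq:goal} holds for any $E$. So assume that $D>D_0$.

\medskip
\noindent\textbf{Choice of the scale.}
Let $j$ be the smallest index such that some subset of $A\times B$ with at least $|A||B|/2$ elements is $\lambda$-tight at some point of $X_j$. It exists, since by \eqref{eq:scales} the diameter of $A$ tends to zero along the images of any point of $X_0$. Propositions~\ref{P:centre} and~\ref{P:upgrade} provide a point $q\in X_j$ satisfying \eqref{eq:cover}, and a set $\Omega$ of at least $|A||B|/2$ pairs which is $35\kappa$-tight at $q$.

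If $j=0$, then (A7) and \eqref{eq:cover} give $|A|\leq4M_0|A|/(\theta D)$, which contradicts $D>D_0$. So $j\geq1$. Suppose that $|q-\bar p|\leq25\kappa$ for some $p\in X_{j-1}$. Then $\Omega$ is $85\kappa$-tight at $\bar p$, hence $\lambda$-tight at $p$ by \eqref{eq:scales}. This contradicts the minimality of $j$.

We are therefore in the second case of (A6). Let $o$ be the point given there, and let $E\subset\Gamma$ be the image of its stabiliser. It is cyclic of order $n$. Every $d_q$-ball of radius $13\kappa$ lies in a left coset of $E$. So the numbers $\alpha=\lc_E(A)$ and $\beta=\lc_E(B)$ satisfy
\begin{equation}\label{eq:alphabeta}
\alpha\leq\frac{4|A|}{\theta D}\qquad\text{and}\qquad\beta\leq\frac{4|B|}{\theta D}.
\end{equation}

\medskip
\noindent\textbf{Counting at the apex.}
The $d_o$-balls of any radius in $[0,50\kappa]$ are exactly the left cosets of $E$. Apply Proposition~\ref{P:removal} at $o$, with $\ell=\kappa$, to the sets $AE$ and $BE$. We obtain an $11\kappa$-tight subset of $AE\times BE$ with at least $(n-C_1)\alpha\cdot n\beta$ elements. Each of its fibres has at most $n$ elements, so
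\[
|AEB^{-1}|\geq(n-C_1)\alpha\beta.
\]
The set $AE\times_EEB^{-1}$ has exactly $n\alpha\beta$ elements and contains $A\times_EB^{-1}$. Let $f$ be the multiplication map from this set to $\Gamma$. The quantity $|T|-|f(T)|$ is a non-decreasing function of the subset $T$. Hence
\[
|A\times_EB^{-1}|-|AB^{-1}|\leq n\alpha\beta-|AEB^{-1}|\leq C_1\alpha\beta.
\]
Together with \eqref{eq:alphabeta}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C:product} and~\ref{C:cosets}]
Each term of \eqref{eq:blocks} is at least $\max\{|A'|,|B'|\}$, which is at least $|A'||B'|/n$. Therefore
\begin{equation}\label{eq:trivial}
|A\times_EB|\geq\max\big\{|A|\rc_E(B),\ \lc_E(A)|B|,\ |A||B|/n\big\}.
\end{equation}
Put $D=|A||B|/|AB|$. Theorem~\ref{T:main} gives $D\leq n(1+C/D)$. So either $D\leq n$ or $D\leq n+Cn/D\leq n+C$. This is the first bound of Corollary~\ref{C:product}, and the second follows by induction on $r$.

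Let $c_0=1/(1+C)$. Since $|AB|\leq|A||B|$, the subgroup $E$ of Theorem~\ref{T:main} also satisfies
\begin{equation}\label{eq:linear}
|AB|\geq c_0\max\big\{|A|\rc_E(B),\ \lc_E(A)|B|\big\}.
\end{equation}
If $|AB|\leq K|A|$, this gives $\rc_E(B)\leq(1+C)K$. Theorem~\ref{T:main} and \eqref{eq:trivial} give $\rc_E(B)\leq K+CK^2/|B|$. This proves Corollary~\ref{C:cosets}(1).

Now take $A=B=V$. By Lemma~\ref{L:malnormal}, an element $x\notin E$ is determined by the cosets $xE$ and $Ex$. Thus $|V\setminus E|\leq\lc_E(V)\rc_E(V)$, and \eqref{eq:linear} yields
\begin{equation}\label{eq:square}
|V^2|\geq c_0\,|V|\sqrt{|V\setminus E|}.
\end{equation}
This proves Corollary~\ref{C:cosets}(2).
\end{proof}

\subsection{Growth estimates}

\begin{lem}\label{L:twostep}
Let $A,V\subset\Gamma$ be finite, and assume that $V$ lies in no cyclic subgroup. Then $|AV^2|\geq\frac12c_0^2\,|V||A|$.
\end{lem}

\begin{proof}
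Let $E_1$ and $E_2$ be distinct cyclic subgroups of order $n$. Any cyclic subgroup $E$ of order $n$ meets one of them trivially, so $\lc_E(E_1\cup E_2)\geq n$. By \eqref{eq:linear},
\[
c_0\,n|V|\leq|(E_1\cup E_2)V|\leq n\big(\rc_{E_1}(V)+\rc_{E_2}(V)\big).
\]
Now let $E$ be given by \eqref{eq:linear} for the sets $A$ and $V^2$, and choose $h\in V\setminus E$. Take $E_1=E$ and $E_2=h^{-1}Eh$, which are distinct by Lemma~\ref{L:malnormal}. We have $\rc_E(Vh)=\rc_{E_1}(V)$ and $\rc_E(hV)=\rc_{E_2}(V)$. Hence $\rc_E(V^2)\geq c_0|V|/2$, and the lemma follows from \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:growth}(1)]
Let $c=c_0^2/2$ and $v=|V|$. If $v>n^2$, apply Corollary~\ref{C:product} and note that $n+C\leq n/c_0$. Assume that $v\leq n^2$. The set $V\setminus E$ in \eqref{eq:square} has at least $\max\{1,v-n\}$ elements, so the bound holds for $r=2$. It is trivial for $r=1$. Finally $|V^{r+2}|\geq cv|V^r|$ by Lemma~\ref{L:twostep}, while $\Phi_n(v,r+2)=v\,\Phi_n(v,r)$. We conclude by induction.
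\end{proof}

\subsection{Optimality}
Fix a cyclic subgroup $E=\langle g\rangle$ of order $n$ and an element $h\notin E$. By Lemma~\ref{L:malnormal}, every double coset $ExE$ other than $E$ has $n^2$ elements. The second construction below extends the examples of \cite{Saf} and \cite[Example~1.4]{CS}.

\begin{proof}[Proof of Theorem~\ref{T:growth}(2)]
Suppose first that $v>n^2$. As $\Gamma$ is infinite, we can choose a set $Y$ of representatives of $\lceil v/n^2\rceil$ distinct double cosets other than $E$. Let $V$ be any subset of $EYE$ with $v$ elements. It is too large to lie in a cyclic subgroup, and
\[
|V^r|\leq n^{r+1}|Y|^r\leq2^r\,v^r/n^{r-1}.
\]

Suppose now that $v\leq n^2$. Put $t=\max\{1,v-n\}$ and $s=\lceil\sqrt t\,\rceil$, so that $s\leq n$ and $1\leq v-t\leq n$. Choose a set $T$ of $t$ elements of the form $g^ihg^{i'}$ with $0\leq i,i'<s$, and let
\[
V=\{g,g^2,\dots,g^{v-t}\}\cup T.
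\]
This set has $v$ elements. It contains $g$ and an element outside $E$, so it lies in no cyclic subgroup.

In a product of $r$ elements of $V$, fix the positions of the factors taken from $T$. There are $2^r$ ways to do so. If there are $k$ such factors, the product has the form $g^{e_0}hg^{e_1}\cdots hg^{e_k}$. An exponent $e_i$ that receives no factor from $V\setminus T$ takes at most $2s\leq4\sqrt t$ values. One that receives $l\geq1$ such factors takes at most $lv+2s\leq4^lv$ values. Let $f$ be the number of exponents of the second kind. Then $f\leq k+1$ and $f\leq r-k$, so $f\leq[(r+1)/2]$. The number of products with the given positions is at most
\[
4^{r+1}\,v^f\,t^{(k+1-f)/2}\leq4^{r+1}\,(v/t)^f\,t^{(r+1)/2}\leq4^{r+1}\,\Phi_n(v,r).
\]
Hence $|V^r|\leq2^r4^{r+1}\Phi_n(v,r)\leq32^r\Phi_n(v,r)$.
\end{proof}

\begin{ex}\label{E:constant}
Let $A=E\cup hE$ and $B=E\cup Eh$. Then $AB=E\cup hE\cup Eh\cup hEh$, and $h$ belongs to both $hE$ and $Eh$. Thus
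\[
|AB|\leq4n-1<|A||B|/n.
\]
So one cannot take $C=0$ in Corollary~\ref{C:product}, nor in Theorem~\ref{T:main}.
\end{ex}

\end{document}
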